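\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\gen}{\mathcal L}
\newcommand{\mq}{\mathsf q}
\newcommand{\mi}{\mathsf i}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}

\title{Optimal Exponential Convergence Rates for a Degenerate Reflected SDE with Stable Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pang and You introduced a two-dimensional obliquely reflected equation with spectrally positive stable noise as a model of join-the-shortest-queue routing.
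They proved that it converges to equilibrium, at an unspecified exponential rate, in total variation weighted by $(1+i)^p\e^{\theta q}$.
We determine all admissible rates for all values of the parameters.
Their bound holds with rate $\rho$ if and only if $\rho\le\min\{p,\lambda_0,\lambda_1\}$ and $\rho<-\Phi(\theta)$.
Here $\Phi$ is the Laplace exponent of the net input, $\lambda_0$ is the zero of an explicit integral, and $\lambda_1$ solves a scalar equation over one regenerative cycle.
Explicit bounds locate $\lambda_1$ within a factor of three.
From almost every initial state, the Wasserstein distance to equilibrium has exact order $\e^{-\lambda_1t}$, and the total variation distance has exact order $\e^{-\min\{\lambda_0,\lambda_1\}t}$.
The two exponents cross once as spare capacity grows.
Beyond the crossing, additional capacity slows convergence in total variation.

\medskip
\noindent\textbf{Keywords:} reflected stochastic differential equation, stable L\'evy process, optimal convergence rate, derivative process, phase transition, join-the-shortest-queue

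\smallskip
\noindent\textbf{MSC classification:} Primary: 60H10, 60J25; secondary: 60G52, 60K05, 60K25
\end{abstract}

\section{Introduction}\label{sec:intro}

A large system under join-the-shortest-queue (JSQ) routing is described in heavy traffic by two quantities: the scaled number $I$ of idle servers and the scaled number $Q$ of servers with a waiting customer.
With Poisson arrivals, this pair converges to a reflected diffusion \cite{EG}.
For heavy-tailed interarrival times, Pang and You \cite{PY} study the corresponding stochastic differential equation (SDE) with stable noise.
The noise drives only $I$.
The queue decays deterministically while $I>0$ and grows through reflection at $I=0$.

The main convergence theorem of \cite{PY} states that this process is exponentially ergodic in weighted total variation.
Its range of weights matches the stationary moment domain.
Its rate, however, comes from a general Harris theorem and is not identified.
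The theorem therefore does not say how long relaxation takes, or how that time responds to spare capacity.
We find the exact set of rates for which it holds.

\subsection{Main results and approach}

Four mechanisms restrict the rate $\rho$ for the weight $(1+i)^p\e^{\theta q}$.
Mean reversion from large idleness requires $\rho\le p$.
Fluctuations of a large queue require $\rho<-\Phi(\theta)$, where $\Phi$ is the Laplace exponent of the net input.
Paths that avoid the face $I=0$ carry a singular part of the transition law, whose mass decays at a rate $\lambda_0$.
Finally, the effect of one additional customer disappears at a rate $\lambda_1$.

We prove that there is no other restriction, and we decide every endpoint (Theorem~\ref{thm:main}).
The constraints given by $p$, $\lambda_0$, and $\lambda_1$ allow equality, even when these numbers coincide, whereas the queue constraint is always strict.
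We also obtain the exact orders of the total variation and Wasserstein distances from a fixed state (Theorem~\ref{thm:fixed}).
The exponents $\lambda_0$ and $\lambda_1$ move in opposite directions as spare capacity grows, which produces a single phase transition (Theorem~\ref{thm:phase}).

The proof starts from a pathwise formula for the derivative of the solution in its initial state.
We represent this derivative by a tagged customer and apply renewal theory to its lifetime, which gives sharp bounds for smooth observables.
After a boundary contact, the derivative has rank one.
A change in either initial coordinate can then be offset by changing the size of a single input jump, so the bounds extend to measurable observables with no loss of rate.
A decomposition at the last contact combines this estimate with the decay of the singular part.
When $\lambda_0=\lambda_1$, the decomposition loses a factor $t$, which we remove by a cancellation in the variable $\log q$.

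\subsection{Related literature}

The closest work is \cite{PY}.
Besides the results listed in Section~\ref{sec:dynamics}, we use three ideas from that paper: the product form of the Lyapunov function, the exponential rescaling that turns the queue into a running supremum, and regeneration at queue upcrossings.
For the Brownian JSQ diffusion, Braverman \cite{Br20} proves exponential ergodicity, and Banerjee and Mukherjee \cite{BM} develop the regenerative structure.
Ma and Maguluri \cite{MM} give an explicit total variation bound of order $1/t$ for two servers.
These works do not identify an optimal rate.

For the $M/M/n$ queue in the Halfin--Whitt regime, Gamarnik and Goldberg \cite{GG} and van Leeuwaarden and Knessl \cite{LK} find the spectral gap and a phase transition in the spare capacity.
Lund et~al.\ \cite{LMT} and Sarantsev \cite{Sar} obtain explicit rates for stochastically ordered processes on the half-line.
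Their couplings succeed when the larger process reaches zero.
Here two solutions can reach $I=0$ together and still have different queues.

Derivatives of reflected diffusions are studied by Deuschel and Zambotti \cite{DZ}, Andres \cite{An}, and Lipshutz and Ramanan \cite{LR}.
The first two papers represent the derivative through an auxiliary random walk, and Banerjee and Brown \cite{BB} use such a representation to bound convergence rates.
Our tagged process is of this type.
It is also the analogue of Braverman's coupling of two JSQ systems that differ by one customer \cite{Br23}.
Passing from synchronous contraction to total variation by one final adjustment is the one-shot principle of Roberts and Rosenthal \cite{RR}; see Bardet et~al.\ \cite{BCGMZ} for a jump process.

Our criterion for killed processes is a regenerative version of the Lyapunov and Harnack conditions of Champagnat and Villemonais \cite{CV}.
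The martingale that identifies $\lambda_0$ belongs to a family used by Hadjiev \cite{Ha} and Novikov \cite{No} for Ornstein--Uhlenbeck (OU) passage times; see also \cite{BN}.

\subsection{Organization and notation}

Section~\ref{sec:model} states the results.
Section~\ref{sec:pathwise} gives the derivative formula and the drift estimate, and Section~\ref{sec:exponents} identifies the two exponents.
Section~\ref{sec:rates} proves the convergence theorems, Section~\ref{sec:capacity} treats the phase transition, and Section~\ref{sec:conclusion} concludes.
The appendices prove the renewal criterion and a large-queue limit.

We write $y=(i,q)$ for a point of $E=[0,\infty)^2$.
Kernels act on functions to their right and on measures to their left.
The positive constants $C,c,\varepsilon$ may change from line to line.
They may depend on the model, the weight, and the rate under consideration, but not on time or the initial state.
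The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

\section{The reflected SDE and main results}\label{sec:model}

\subsection{Dynamics and known properties}\label{sec:dynamics}

Let $1<\alpha<2$ and $\beta,\kappa>0$.
The input $S$ is a spectrally positive strictly $\alpha$-stable process with $\log\E\e^{-\theta S(t)}=t\kappa\theta^\alpha$ for $\theta\ge0$.
Its L\'evy measure is $\Pi(\dd z)=\kappa\Gamma(-\alpha)^{-1}z^{-1-\alpha}\dd z$ on $(0,\infty)$.
The process $Y=(I,Q)$ started at $y\in E$ solves
\begin{equation}\label{eq:sde}
I_t=i+S(t)+\int_0^t(\beta-I_s-Q_s)\dd s+U_t,
\qquad
Q_t=q-\int_0^tQ_s\dd s+U_t.
\end{equation}
Here $I\ge0$, and $U$ is nondecreasing, starts at zero, and increases only when $I=0$.
Subtracting the equations gives
\begin{equation}\label{eq:difference}
Q_t-I_t=q-i-S(t)-\beta t+\int_0^tI_s\dd s.
\end{equation}
The net input $-S(t)-\beta t$ has Laplace exponent $\Phi(\theta):=\kappa\theta^\alpha-\beta\theta$.
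Its positive zero, its minimizer, and the depth of its minimum are
\[
\theta_c:=\Bigl(\frac\beta\kappa\Bigr)^{1/(\alpha-1)},
\qquad
\theta_*:=\Bigl(\frac\beta{\alpha\kappa}\Bigr)^{1/(\alpha-1)},
\qquad
\Lambda:=-\Phi(\theta_*)=\frac{\alpha-1}\alpha\beta\theta_*.
\]
Let $P_t$ be the transition kernel, and put
\[
W_{p,\theta}(y):=(1+i)^p\e^{\theta q},
\qquad
\|\mu\|_{p,\theta}:=\sup_{|f|\le W_{p,\theta}}|\mu(f)|.
\]
We call $\rho>0$ \emph{admissible for $(p,\theta)$} if, for some $C<\infty$,
\begin{equation}\label{eq:admissible}
\|P_t(y,\cdot)-\pi\|_{p,\theta}\le CW_{p,\theta}(y)\e^{-\rho t},
\qquad y\in E,\quad t\ge0,
\end{equation}
where $\pi$ is the invariant law.
We use the following results of \cite{PY}.

\begin{enumerate}
\item[(F1)] (Propositions 1 and 2, Lemma 12.)
For every c\`adl\`ag input without negative jumps, \eqref{eq:sde} has a unique solution, and $U$ and $Q$ are continuous.
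The solution depends continuously on the input for locally uniform convergence, and $y\mapsto Y_t^y$ is one-Lipschitz in the $\ell^1$ norm.
With input $S$, the process is strong Markov.
\item[(F2)] (Propositions 3 and 9, Theorems 1 and 4.)
The process is positive Harris recurrent, and under $\pi$ the queue has an almost everywhere positive density.
For $0<p<\alpha$ and $0<\theta<\theta_c$, we have $\pi(W_{p,\theta})<\infty$, and some $\rho>0$ is admissible.
\item[(F3)] (Proposition 12.)
Let
\[
\gen f:=(\beta-i-q)f_i-qf_q+\mathcal Jf,
\qquad
\mathcal Jf(i,q):=\int[f(i+z,q)-f(i,q)-zf_i(i,q)]\,\Pi(\dd z).
\]
Suppose that $f\in C^2(E)$, that the supremum of the absolute integrand over each compact set of states is $\Pi$-integrable, and that $f_i+f_q=0$ on $\{i=0\}$.
Then $f(Y_t)-\int_0^t\gen f(Y_s)\dd s$ is a local martingale.
\end{enumerate}

\subsection{Two boundary exponents}

Set $\Xi(u):=\kappa u^\alpha/\alpha-\beta u$.
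The first exponent $\lambda_0$ is the unique solution in $(0,1)$ of
\begin{equation}\label{eq:lambda0}
\int_0^\infty u^{-1-\lambda_0}\bigl(1-\e^{-\Xi(u)}\bigr)\dd u=0.
\end{equation}
To see that it is well defined, let $u_0$ be the positive zero of $\Xi$ and put
\begin{equation}\label{eq:calI}
\mathcal I(\lambda):=\int_0^\infty v^{-1-\lambda}\bigl(1-\e^{-\Xi(u_0v)}\bigr)\dd v.
\end{equation}
The integrand has the sign of $v-1$.
Hence $\mathcal I$ decreases strictly on $(0,1)$, from $+\infty$ to $-\infty$.

The second exponent depends on the contact set
\[
\cZ:=\{t\ge0:I_{t-}=0\},\qquad I_{0-}:=I_0.
\]
Because $I$ has no negative jumps, $\cZ$ is closed and contains the zeros of $I$.
Let $\tau:=\inf\cZ$, and let $a_t:=t-\sup((\cZ\cap[0,t])\cup\{0\})$ be the time since the last contact.
Define
\begin{equation}\label{eq:M}
M_t:=\prod_J(1+|J|)\e^{-|J|}=\exp\Bigl(-\int_0^t\frac{a_s}{1+a_s}\dd s\Bigr)\in[\e^{-t},1],
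\end{equation}
where $J$ ranges over the component intervals of $(0,t)\setminus\cZ$.
In queueing terms, an additional waiting customer affects the system until two service completions occur within one gap of $\cZ$.
Given the input, $M_t$ is the probability that this has not happened by time $t$.

\begin{proposition}[The survival exponent]\label{prop:lambda1}
The time $\mathsf T:=\inf\{t\ge1:Y_t=(0,1)\}$ is almost surely finite, and there is a unique $\lambda_1$ such that
\begin{equation}\label{eq:lambda1}
\E_{(0,1)}\bigl[\e^{\lambda_1\mathsf T}M_{\mathsf T}\bigr]=1.
\end{equation}
It satisfies $\lambda_1<\min\{1,\Lambda\}$.
For every $y\in E$, $\e^{\lambda_1t}\E_yM_t$ has a finite positive limit.
\end{proposition}

\subsection{Optimal rates and the phase transition}

\begin{theorem}[All admissible rates]\label{thm:main}
Let $0<p<\alpha$ and $0<\theta<\theta_c$.
A number $\rho>0$ is admissible for $(p,\theta)$ if and only if
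\begin{equation}\label{eq:criterion}
\rho\le\min\{p,\lambda_0,\lambda_1\}
\qquad\text{and}\qquad
\rho<\beta\theta-\kappa\theta^\alpha.
\end{equation}
\end{theorem}

The optimal exponent is thus $\min\{p,\lambda_0,\lambda_1,-\Phi(\theta)\}$.
It is attained exactly when it is smaller than $-\Phi(\theta)$.
Since $\lambda_1<\min\{1,\Lambda\}$, the best rate over all weights is $\min\{\lambda_0,\lambda_1\}$, and the weight $W_{1,\theta_*}$ attains it.

For a fixed initial state, the two exponents can be told apart by the choice of distance.
Let $d_{\mathrm W}$ denote the Wasserstein distance of order one for the $\ell^1$ norm.

\begin{theorem}[Exact orders from a fixed state]\label{thm:fixed}
For Lebesgue-almost every $y\in E$, as $t\to\infty$,
\[
\|P_t(y,\cdot)-\pi\|_{0,0}\asymp\e^{-\min\{\lambda_0,\lambda_1\}t},
\qquad
d_{\mathrm W}(P_t(y,\cdot),\pi)\asymp\e^{-\lambda_1t},
\]
with constants depending on $y$.
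The upper bounds hold for every $y$.
\end{theorem}

For a fixed input, $\Lambda$ is proportional to $\beta^{\alpha/(\alpha-1)}$, so it measures spare capacity.

\begin{theorem}[Explicit bounds and phase transition]\label{thm:phase}
The exponents $\lambda_0$ and $\lambda_1$ depend only on $(\alpha,\Lambda)$, and
\begin{equation}\label{eq:bounds}
\tfrac13\min\{1,\Lambda\}\le\lambda_1<\min\{1,\Lambda\}.
\end{equation}
As functions of $\Lambda$, $\lambda_0$ is strictly decreasing and $\lambda_1$ is nondecreasing.
There is $\Lambda_c(\alpha)\in[1/5,3/4]$ such that $\lambda_1<\lambda_0$ for $\Lambda<\Lambda_c$ and $\lambda_0<\lambda_1$ for $\Lambda>\Lambda_c$.
\end{theorem}

In particular, for $\Lambda>3/4$ one can delete $\lambda_1$ from \eqref{eq:criterion}, and the criterion becomes fully explicit.
In this regime, convergence in total variation is strictly slower than in $d_{\mathrm W}$, and it slows further as $\beta$ increases.

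\section{Pathwise sensitivity and drift estimates}\label{sec:pathwise}

\subsection{The derivative in the initial state}

In this subsection the input is any fixed c\`adl\`ag path without negative jumps.
Put
\[
A(t):=\int_0^t\e^s(\beta\dd s+\dd S(s)),
\qquad R_t:=\e^tQ_t,
\qquad Z_t:=\e^t(Q_t-I_t),
\]
with $A$ defined by integration by parts.
By \eqref{eq:sde} and the one-sided Skorokhod formula,
\begin{equation}\label{eq:rescaled}
Z_t=q-i-A(t)+\int_0^tR_s\dd s,
\qquad
R_t=q\vee\sup_{s\le t}Z_s.
\end{equation}
In particular, using Gronwall's inequality for the second statement,
\begin{equation}\label{eq:free}
Y_t=\e^{-t}(i+A(t)-qt,\ q)\quad(t<\tau),
\qquad
Q_t\le q+\sup_{s\le t}(-A(s))\quad(t\ge0).
\end{equation}

\begin{lemma}[Derivative formula]\label{lem:derivative}
For $d=(d_1,d_2)\in\R^2$, define along the solution from $y$
\begin{equation}\label{eq:derivative}
D_t^yd:=
\begin{cases}
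\e^{-t}(d_1-td_2,\ d_2),&t<\tau,\\[3pt]
\Bigl(d_2-\dfrac{d_1}{1+\tau}\Bigr)\dfrac{M_t}{1+a_t}\,(-a_t,\ 1),&t\ge\tau.
\end{cases}
\end{equation}
On any segment in $E$, the Lipschitz map $v\mapsto Y_t^{y+vd}$ has derivative $D_t^{y+vd}d$ for almost every $v$.
\end{lemma}

\begin{proof}
Picard iteration in \eqref{eq:rescaled} preserves convexity in $y$, so $Z_t$ and $R_t$ are convex functions of $y$.
We exhibit subgradients.
Set
\[
z_t:=(1+t)d_2-d_1\quad(t<\tau),
\qquad
z_t:=\Bigl(d_2-\frac{d_1}{1+\tau}\Bigr)\e^tM_t\quad(t\ge\tau).
\]
Let $r_t:=d_2$ for $t<\tau$ and $r_t:=z_{t-a_t}=z_t/(1+a_t)$ for $t\ge\tau$.
By \eqref{eq:M}, $z_t=d_2-d_1+\int_0^tr_s\dd s$.

Let primes refer to the solution from $y+d\in E$.
For $t<\tau$, we have $R_t=q$, so $R_t'-R_t\ge d_2$.
For $t\ge\tau$ and $g=t-a_t$, we have $R_t=Z_{g-}$ and $R_t'\ge Z_{g-}'$.
Since $Z'-Z$ is continuous, $R_t'-R_t\ge Z_g'-Z_g$.
Thus $\Delta:=Z'-Z-z$ satisfies
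\[
\Delta_t\ge\int_{\tau\wedge t}^t\Delta_{s-a_s}\dd s.
\]
Gronwall's inequality for $\sup_{s\le t}\Delta_s^-$ gives $\Delta\ge0$.
Hence $Z_t'-Z_t\ge z_t$ and $R_t'-R_t\ge r_t$.

The linear maps $d\mapsto z_t$ and $d\mapsto r_t$ are therefore subgradients at $y$.
They give the derivatives of $Z_t$ and $R_t$ along a segment wherever these exist.
Finally, $Y_t=\e^{-t}(R_t-Z_t,R_t)$ and $\e^{-t}(r_t-z_t,r_t)=D_t^yd$.
\end{proof}

The signs in \eqref{eq:derivative} have three consequences.
\begin{enumerate}
\item[(M1)] Raising $i$ or lowering $q$ can only increase $I_t$ and decrease $Q_t$.
It therefore shrinks $\cZ$, increases $\tau$, and decreases $M_t$.
\item[(M2)] Moving $y$ in the direction $(4,1)$ can only increase $I_t$ for $t\le3$.
\item[(M3)] Raising $\beta$ can only increase $I_t$ and decrease $M_t$.
\end{enumerate}
For (M3), note that by (M1) an extra positive input jump increases $I$ at all later times.
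Add such jumps one at a time, approximate the extra drift uniformly by step functions, and use (F1).

\subsection{The tagged process}

We now return to the stable input.

\begin{lemma}[Contact times and accessibility]\label{lem:contact}
\leavevmode
\begin{enumerate}
\item[(i)] Almost surely, $\cZ$ is Lebesgue-null and equals $\{t:I_t=0\}$.
Whenever $Q$ rises to a level $L$ from below, the state is $(0,L)$.
\item[(ii)] If $K\subset\{q<L\}$ is compact, then $\inf_{y\in K}\Pp_y(Y_t=(0,L)\text{ for some }t\in(0,1])>0$.
\item[(iii)] If $i,t,L>0$, then $\Pp_y(\tau>t,\ I_t>L)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s<t$, we have $I_t\ge S(t)-S(s)-(t-s)\sup_{u\le t}(I_u+Q_u)$.
Scaling and Blumenthal's zero--one law give $\limsup_{s\uparrow t}(S(t)-S(s))/(t-s)=\infty$ almost surely.
Thus $\Pp_y(t\in\cZ)=0$ for each $t>0$, and $\cZ$ is null.
By the compensation formula, no jump occurs at a time with $I_{t-}=0$.
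When $Q$ rises to $L$, the regulator increases in every left neighborhood of that time, which therefore lies in $\cZ$.

(ii) By \eqref{eq:difference}, $Q_1\ge-i-\beta-S(1)$, and $S(1)$ is unbounded below.
Now apply (i).

(iii) For some $s\in(0,t)$ and $b>0$, with positive probability $i+A(u)-qu$ exceeds $i/2$ on $[0,s]$ and $-b$ on $[0,t]$.
Insert an independent jump at a uniform time in $(0,s)$, with size drawn from the normalized restriction of $\Pi$ to $(b+L\e^t,\infty)$.
The law of the new input is absolutely continuous with respect to that of $S$, and \eqref{eq:free} proves the claim.
\end{proof}

Attach to $Y$ a tag $\xi_t\in\{\mq,\mi\}$, driven by an independent Poisson process of rate one.
At a Poisson point, a tag $\mq$ becomes $\mi$, and a tag $\mi$ is killed.
At times in $\cZ$, a tag $\mi$ becomes $\mq$; accordingly, we identify the two tags on $\{i=0\}$.
The pair $(Y,\xi)$ is a killed strong Markov process.
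We denote its semigroup by $\cT_t$.

Given $S$, a tag started at $\mq$ survives to time $t$ exactly when no component of $(0,t)\setminus\cZ$ contains two Poisson points.
This has probability $M_t$.
Conditional on survival, $\xi_t=\mq$ with probability $1/(1+a_t)$.
A tag started at $\mi$ survives with probability $M_t/(1+t\wedge\tau)$.

Put $d_\mq:=(0,1)$ and $d_\mi:=(-1,0)$.
Comparison with \eqref{eq:derivative} shows that $D_t^yd_{\xi_0}=\E[d_{\xi_t}\mid S]$, where a killed tag contributes zero.
For $\varphi\in C^1(E)$, let $\partial\varphi(y,\xi):=\nabla\varphi(y)\cdot d_\xi$.
If $|\partial\varphi|\le C\e^{\theta q}$ with $\theta<\theta_c$, then Lemma~\ref{lem:derivative} and Fubini's theorem give
\begin{equation}\label{eq:gradient}
P_t\varphi(y+ud_\xi)-P_t\varphi(y)=\int_0^u\cT_t\partial\varphi(y+vd_\xi,\xi)\dd v.
\end{equation}
The required integrability follows from the next lemma.

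\subsection{A Lyapunov function with the optimal drift}

We adjust the function of \cite[Section 3.2]{PY}.
Taking its correction term small approaches the rate $-\Phi(\theta)$, and a change of scale in that term reaches the rate $p$ exactly.

\begin{lemma}[Drift inequality]\label{lem:lyapunov}
Let $0<p<\alpha$, $0<\theta<\theta_c$, $0<\delta\le p$, and $\delta<-\Phi(\theta)$.
There are $V\asymp W_{p,\theta}$ with $V\ge1$, a compact set $K$, and $b<\infty$ such that
\begin{equation}\label{eq:supermartingale}
\e^{\delta t}V(Y_t)-b\int_0^t\e^{\delta s}\1_K(Y_s)\dd s
\end{equation}
is a supermartingale.
In particular, $P_tW_{p,\theta}\le CW_{p,\theta}$.
\end{lemma}

\begin{proof}
Fix $k>\beta p/(2-p)$ and set
\[
\psi(i):=i^2(k+i)^{p-2},\qquad g(i):=\e^{-\theta i}+\eta\psi(i),\qquad V(i,q):=\e^{\theta q}g(i).
\]
By \cite[Lemma 1]{PY} and scaling, $\psi$ meets the integrability condition in (F3), and $\mathcal J\psi$ is continuous and $O(i^{p-\alpha})$ at infinity.
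Since $g'(0)=-\theta g(0)$, (F3) applies to $V$, and
\[
\e^{-\theta q}(\gen+\delta)V=\bigl[(\beta-i)g'+\mathcal Jg+\delta g\bigr]-\eta q(\psi'+\theta\psi).
\]
At zero the bracket equals $\Phi(\theta)+\delta+\eta\mathcal J\psi(0)$.
Choose $\eta>0$ to make this negative.
Next, $p\psi-i\psi'=-(2-p)ki^2(k+i)^{p-3}$.
As $i\to\infty$, the bracket is therefore at most $\eta[\beta p-(2-p)k+o(1)]i^{p-1}<0$.

On the remaining compact subset of $(0,\infty)$, the function $\psi'+\theta\psi$ is bounded away from zero.
Hence $(\gen+\delta)V\le0$ outside a compact set $K$.
For large $b$, \eqref{eq:supermartingale} is a local supermartingale that is bounded below on bounded time intervals, so it is a supermartingale.
Finally, multiply $V$ and $b$ by a constant to obtain $V\ge1$.
\end{proof}

\section{Identification of the boundary exponents}\label{sec:exponents}

\subsection{A renewal criterion for killed processes}

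Let $X$ be a killed right-continuous strong Markov process on a metric space, with semigroup $\mathsf P_t$.
Functions are set to zero after killing, and $m_t:=\mathsf P_t1$.
Fix a state $o$, and define
\[
T_s:=\inf\{t\ge s:X_t=o\},\qquad
\mathcal R_u:=\int_0^\infty\e^{ut}m_t\dd t,\qquad
\lambda:=\sup\{u:\mathcal R_u(o)<\infty\}\ge0.
\]
Let $T$ be a stopping time with $X_T=o$ on $\{T<\infty\}$.
The strong Markov property gives the first inequality below.
When $\lambda<\infty$, taking $x=o$ and letting $u\uparrow\lambda$ gives the second:
\begin{equation}\label{eq:return}
\E_x[\e^{uT};T<\infty]\,\mathcal R_u(o)\le\mathcal R_u(x),
\qquad
\E_o[\e^{\lambda T};T<\infty]\le1.
\end{equation}

\begin{lemma}[Renewal criterion]\label{lem:renewal}
Suppose that a function $V\ge1$, a closed set $K$, and constants $b,\delta>0$ satisfy:
\begin{enumerate}
\item[(a)] the process \eqref{eq:supermartingale}, with $X$ in place of $Y$, is a supermartingale from every state;
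\item[(b)] $m_t(x)\le Cm_t(o)$ for $x\in K$ and $t\ge0$.
\end{enumerate}
Then $\mathsf P_tV\le C_u\e^{-ut}V$ for each $u<\min\{\delta,\lambda\}$.
Suppose in addition that $\lambda<\delta$ and that, for some $s>0$:
\begin{enumerate}
\item[(c)] $\inf_{x\in K}\Pp_x(T_0\le s)>0$;
\item[(d)] the law of $T_s$ on $[0,\infty)$ under $\Pp_o$ has a nonzero absolutely continuous part.
\end{enumerate}
Then $\E_o[\e^{\lambda T_r};T_r<\infty]=1$ for all $r>0$, and $h(x):=\E_x[\e^{\lambda T_0};T_0<\infty]\le CV(x)$.
Moreover, there is a nonzero measure $\nu$ with $\nu(V)<\infty$ such that
\begin{equation}\label{eq:renewal}
|\e^{\lambda t}\mathsf P_tf(x)-h(x)\nu(f)|\le C\e^{-\varepsilon t}V(x),\qquad |f|\le V.
\end{equation}
\end{lemma}

Appendix~\ref{app:renewal} contains the proof.
To check (d), we use the fact that \emph{for a stationary process, the law of $T_0$ is absolutely continuous on $(0,\infty)$}.
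Indeed, let $B\subset[\eta,\infty)$ be Lebesgue-null, with $\eta>0$.
For $0\le v\le\eta$,
\[
\Pp(T_0\in B)\le\Pp(T_v\in B)=\Pp(T_0+v\in B),
\]
and the average of the right side over $v$ is zero.

\subsection{Paths that avoid the reflecting face}

For $t>0$, let $P_t^0f(y):=\E_y[f(Y_t);t<\tau]$, and let $P_0^0$ be the identity.
Write $\widehat P_t:=\e^{\lambda_0t}P_t^0$.

\begin{proposition}[Asymptotics before the first contact]\label{prop:killed}
Let $1<p<\alpha$ and $0<\theta<\theta_c$.
There are a nonzero finite measure $\nu_0$ with finite $p$th moment and a function $0\le h_0\le C(1+i)$ on $E$ such that $h_0>0$ on $\{i>0\}$, $\widehat P_th_0=h_0$, and
\begin{equation}\label{eq:killed}
\Bigl|\widehat P_tf(y)-h_0(y)\int f(j,q\e^{-t})\,\nu_0(\dd j)\Bigr|\le C\e^{-\varepsilon t}W_{p,\theta}(y),
\qquad|f|\le W_{p,\theta}.
\end{equation}
In particular, $P_t^0W_{p,\theta}\le C\e^{-\lambda_0t}W_{p,\theta}$.
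\end{proposition}

\begin{proof}
Put $w(i):=(1+i)^p$, and let $\|\cdot\|_w$ be the total variation norm with weight $w$.
Let $G_t^q(i,\cdot)$ be the idleness marginal of $\widehat P_t((i,q),\cdot)$, with $G_t^q(i,\cdot):=0$ for $i\le0$.

\textit{An eigenfunction for $q=0$.}
Before $\tau$, idleness is the OU process $O_t=\e^{-t}(i+A(t))$.
Since $u\Xi'(u)=\Phi(u)$, we have $\E\e^{-\Xi(u)-uO_t}=\exp\{-\Xi(u\e^{-t})-u\e^{-t}i\}$ for all real $i$.
Define
\[
H(i):=\int_0^\infty u^{-1-\lambda_0}\bigl(1-\e^{-\Xi(u)-ui}\bigr)\dd u.
\]
Fubini's theorem applies because $\E|1-\e^{-\Xi(u)-uO_t}|=O(u\wedge1)$.
It gives $\E H(O_t)=\e^{-\lambda_0t}H(i)$, so $\e^{\lambda_0t}H(O_t)$ is a martingale.
On $[0,\infty)$ the function $H$ is strictly increasing and Lipschitz, and $H(0)=0$ by \eqref{eq:lambda0}.
Stopping at $\tau$ gives $G_t^0H=H$.

\textit{Convergence for $q=0$.}
We apply Lemma~\ref{lem:renewal} to $O$ killed at zero, with $\delta=1$ and $V(i)=w(i)+1-\e^{-ui}$.
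At $q=0$,
\[
\gen V=p(\beta-i)(1+i)^{p-1}+\mathcal Jw(0)(1+i)^{p-\alpha}-(\Phi(u)+ui)\e^{-ui}.
\]
For large $u$, $(\gen+1)V$ is negative near zero and near infinity.
It\^o's formula up to $\tau$ gives (a) with $K=[\eta,L]\subset(0,\infty)$.
Take $o=L$; then (b) holds by monotonicity.

By Lemma~\ref{lem:contact}(iii), with positive probability the path from $\eta$ survives and exceeds $L$ at time one.
On this event all paths from $K$ do so, and each then returns to $L$ no later than the path from $L$.
This proves (c) for large $s$.
The killed law at time $s$ charges $(L,\infty)$.
It is also absolutely continuous with respect to the stationary OU law, whose stable density is positive.
The stationarity fact above gives (d).

The first part of the lemma and $G_t^0H=H$ exclude $\lambda>\lambda_0$, so $\lambda<\delta$.
Taking $f$ proportional to $H$ in \eqref{eq:renewal} then shows that $\lambda=\lambda_0$ and that $h$ is a multiple of $H$.
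After normalization,
\begin{equation}\label{eq:ou}
\|G_t^0(i,\cdot)-H(i)\nu_0\|_w\le C\e^{-\varepsilon t}w(i).
\end{equation}

\textit{General $q$.}
By \eqref{eq:free}, $G_t^q(i,\cdot)\ge G_t^0(i-qt,\cdot)$ as measures, because the two paths have the same endpoint and the first lies above the second.
Also $G_t^qf\le G_t^0f$ for nonnegative nondecreasing $f$.
Thus $G_t^qw\le Cw$, and
\[
\|G_t^q(i,\cdot)-G_t^0(i-qt,\cdot)\|_w\le G_t^0w(i)-G_t^0w(i-qt).
\]
Combining this with \eqref{eq:ou} and the Lipschitz property of $H$ gives
\begin{equation}\label{eq:smallq}
\|G_t^q(i,\cdot)-H(i)\nu_0\|_w\le C(qt+\e^{-\varepsilon t})w(i).
\end{equation}

The same two comparisons give $\widehat P_tH\le H$ and $H-\widehat P_1H\le Cq$.
Hence $\widehat P_tH$ decreases to a function $h_0$, which is invariant by dominated convergence.
Summing the increments yields
\[
0\le\widehat P_tH-h_0\le Cq\e^{-t}w(i).
\]
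Use $G_{2t}^q=G_t^qG_t^{q\e^{-t}}$ and apply \eqref{eq:smallq} to the second factor.
This gives
\[
\|G_{2t}^q(i,\cdot)-h_0(i,q)\nu_0\|_w\le C(1+q)\e^{-\varepsilon t}w(i).
\]
For $t\ge1$, we have $(1+q)\exp(\theta q\e^{-t})\le C\e^{\theta q}$, and \eqref{eq:killed} follows.
For $t\le1$, it follows from $G_t^qw\le Cw$.

Finally, $h_0$ is nondecreasing in $i$, and $h_0(1,q)\ge H(1)-Cq>0$ for small $q$.
Invariance and Lemma~\ref{lem:contact}(iii), with $t$ large, give $h_0>0$ on $\{i>0\}$.
\end{proof}

\subsection{Survival of the tag}

To apply Lemma~\ref{lem:renewal} to the tagged process, we need its decay rate to be strictly smaller than $\Lambda$.
This comes from the small amount of idleness that persists when the queue is large.

Fix $0<\theta<\theta_c$.
Let $\tP$ have density $\exp\{-\theta(S(t)+\beta t)-\Phi(\theta)t\}$ with respect to $\Pp$ up to time $t$.
By \eqref{eq:difference}, for a bounded stopping time $T$ and a variable $G\ge0$ determined by time $T$,
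\begin{equation}\label{eq:tilt}
\E_{(0,q)}\bigl[\e^{\theta(Q_T-I_T-q)-\Phi(\theta)T}G\bigr]
=\tE_{(0,q)}\bigl[\e^{\theta\int_0^TI_t\dd t}\,G\bigr].
\end{equation}

\begin{lemma}[Large queues under tilting]\label{lem:tilt}
Let $s>0$ satisfy $1+s\Phi'(\theta)>0$, and start from $(0,q_L)$, where $q_L/L\to1$.
As $L\to\infty$, in $\tP$-probability,
\[
L^{-1/2}\sup_{t\le sL}I_t\to0,\qquad
M_{sL}\to1,\qquad
\theta\int_0^{sL}I_t\dd t\to k_\theta(s):=\frac{\theta\Phi''(\theta)}2\int_0^s\frac{\dd v}{1+v\Phi'(\theta)}.
\]
\end{lemma}

Appendix~\ref{app:tilt} contains the proof.
Whatever the sign of $\Phi'(\theta)$, the function $k_\theta$ is unbounded on the allowed range of $s$.

\begin{proof}[Proof of Proposition~\ref{prop:lambda1}]
We use the notation of Lemma~\ref{lem:renewal} for $X=(Y,\xi)$.

\textit{Comparison of initial states.}
Let $K\subset\{q<L\}$ be compact.
By (M1), the survival probability from any tagged state over $K$ is at most $m_t(0,L)$.
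By Lemma~\ref{lem:contact}(ii), it is at least $c\,m_t(0,L)$, since the tag survives one time unit with conditional probability at least $\e^{-1}$.
Thus $\lambda$ does not depend on the reference state, and (b) holds for every compact set.
Also $\lambda\le1$, because $M_t\ge\e^{-t}$.

\textit{Strict upper bounds.}
By (F2), the queue visits both sides of level one at arbitrarily large times.
Hence $\mathsf T<\infty$ by Lemma~\ref{lem:contact}(i).
Since $\e^{\mathsf T}M_{\mathsf T}>1$, \eqref{eq:return} gives $\lambda<1$.

Next take $\theta=\theta_*$, start from $(0,L)$, and let $T$ be the first visit to $(0,L)$ after time $sL$.
Under $\tP$, the net input has mean zero and finite variance.
By \eqref{eq:difference} and Lemma~\ref{lem:tilt}, it differs from $Q_t-L$ by $o(\sqrt L)$ in probability, uniformly on $[0,2sL]$.
The central limit theorem gives $\tP(Q_{sL}<L<Q_{2sL})\to1/8$, and on this event $T\le2sL$.
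By \eqref{eq:tilt} and Lemma~\ref{lem:tilt},
\[
\liminf_{L\to\infty}\E_{(0,L)}\bigl[\e^{\Lambda T}M_T;T\le2sL\bigr]\ge\tfrac18\e^{k_{\theta_*}(s)}.
\]
The right side exceeds one for large $s$.
Applying \eqref{eq:return} with $o=(0,L)$ gives $\lambda<\Lambda$.

\textit{Application of the criterion.}
Let $o=(0,1)$.
For the stationary untagged process, $\Pp_\pi(0<T_0\le1)>0$ by (F2) and Lemma~\ref{lem:contact}(ii).
By (F2), the law of $T_s-s$ for the untagged process converges in total variation to the stationary law of $T_0$, uniformly over compact sets of initial states.
The tag survives to time $t$ with conditional probability at least $\e^{-t}$.
Hence (c) and (d) hold for every compact set and all large $s$.

Whenever $\lambda<-\Phi(\theta)$, Lemma~\ref{lem:lyapunov} with $p=1$ and $\lambda<\delta<\min\{1,-\Phi(\theta)\}$ supplies (a), because killing preserves the supermartingale property.
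This applies in particular to $\theta=\theta_*$.
Lemma~\ref{lem:renewal} gives \eqref{eq:lambda1} with $\lambda_1=\lambda$, and the root is unique by monotonicity.
It also gives a function $h_1>0$ and a nonzero measure $\nu_1$ such that
\begin{equation}\label{eq:tag}
|\e^{\lambda_1t}\cT_tf-h_1\nu_1(f)|\le C\e^{-\varepsilon t}W_{1,\theta},
\qquad|f|\le W_{1,\theta},\quad\lambda_1<-\Phi(\theta).
\end{equation}
Taking $f=1$ completes the proof.
\end{proof}

For a signed measure $\mu$ of total mass zero with $\|\mu\|_{1,\theta}<\infty$, define
\[
[\mu]_\theta:=\sup\{|\mu(\varphi)|:\varphi\in C^1(E),\ |\partial\varphi|\le\e^{\theta q}\}.
\]
Thus $d_{\mathrm W}(\mu,\mu')=[\mu-\mu']_0$ for probability measures.

\begin{proposition}[Convergence for smooth observables]\label{prop:weak}
Let $1<p<\alpha$, $0<\theta<\theta_c$, $\mu(E)=0$, and $\|\mu\|_{p,\theta}\le1$.
\begin{enumerate}
\item[(i)] If $0\le\rho\le\lambda_1$ and $\rho<-\Phi(\theta)$, then $[\mu P_t]_\theta\le C\e^{-\rho t}$.
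\item[(ii)] If $\lambda_1<-\Phi(\theta)$, then $[\e^{\lambda_1t}\mu P_t-\e^{\lambda_1t'}\mu P_{t'}]_\theta\le C\e^{-\varepsilon t}$ for $t'\ge t$.
\end{enumerate}
The constants do not depend on $\mu$.
\end{proposition}

\begin{proof}
In case (i), $\cT_tW_{1,\theta}\le C\e^{-\rho t}W_{1,\theta}$.
This follows from \eqref{eq:tag} if $\rho=\lambda_1$.
Otherwise it follows from the first part of Lemma~\ref{lem:renewal}, with $\rho<\delta<\min\{1,-\Phi(\theta)\}$.
If $|\partial\varphi|\le\e^{\theta q}$, then (M1) gives
\[
|\cT_t\partial\varphi(y,\xi)|\le\E_{(0,q)}[M_t\e^{\theta Q_t}]\le C\e^{-\rho t}\e^{\theta q}.
\]
Apply \eqref{eq:gradient} from $(0,0)$ to $(i,0)$ and then to $(i,q)$.
We obtain $|P_t\varphi(y)-P_t\varphi(0,0)|\le C\e^{-\rho t}W_{1,\theta}(y)$, which proves (i).

For (ii), the last display with $\rho=\lambda_1$ and \eqref{eq:tag} bound $|\e^{\lambda_1t}\cT_t\partial\varphi-\e^{\lambda_1t'}\cT_{t'}\partial\varphi|$ by
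\[
C\e^{\theta q}\min\{1,(1+i)\e^{-\varepsilon t}\}\le C\e^{\theta q}(1+i)^{p-1}\e^{-(p-1)\varepsilon t}.
\]
The integral of this bound along the same path is at most $C\e^{-(p-1)\varepsilon t}W_{p,\theta}(y)$.
\end{proof}

\section{Optimal rates in weighted total variation}\label{sec:rates}

\subsection{Smoothing through boundary contact}

Let $B_s:=P_s-P_s^0$ be the part of the transition kernel carried by paths with a contact in $[0,s]$.

\begin{proposition}[One-jump smoothing]\label{prop:smoothing}
Let $1<p<\alpha$, $0<\theta<\theta_c$, and $0<s\le2$.
If $\mu(E)=0$ and $\|\mu\|_{p,\theta}<\infty$, then
\begin{equation}\label{eq:smoothing}
\|\mu P_1B_s\|_{p,\theta}\le C[\mu]_\theta.
\end{equation}
Moreover, $P_1B_s(y,\{q\le r\})\le Cr$ for all $y\in E$ and $r\ge0$.
\end{proposition}

\begin{proof}
It suffices to test \eqref{eq:smoothing} with $f\in C_c^1(E)$ satisfying $|f|\le W_{p,\theta}$.
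We show that the bounded function $\varphi:=P_1B_sf$ satisfies
\begin{equation}\label{eq:lipschitz}
|\varphi(y)-\varphi(y')|\le C\e^{\theta(q\vee q')}\|y-y'\|_1.
\end{equation}
Mollifying $\varphi$ then gives \eqref{eq:smoothing}.

\textit{Selection of a jump.}
Put $t=1+s$.
Let $\sigma$ and $x_1$ be the time and size of the largest jump of $S$ in $(0,1)$, and let $x_2$ be the second largest size.
Condition on $\sigma$ and on $S^\circ:=S-x_1\1_{[\sigma,\infty)}$.
Then $x_1$ has density
\[
g(x)=\alpha x_2^\alpha x^{-1-\alpha}\1_{\{x>x_2\}},
\qquad\sup g=\alpha/x_2,\qquad\operatorname{var}g=2\alpha/x_2,
\]
where $\operatorname{var}$ denotes total variation on $\R$.

Restart the solution at time $\sigma$ from $(j,r)$, and let $F(j,r)$ be the resulting value of $f(Y_t)$.
Let $\Omega$ be the set of $(j,r)$ for which this solution has a contact in $[1,t]$.
Define $\omega(r):=\sup(\{0\}\cup\{j:(j,r)\in\Omega\})$, which is finite by \eqref{eq:free}.
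By (M1), $\omega$ is nondecreasing, and $(j,r)\in\Omega$ for $0\le j<\omega(r)$.
By (M2), $\omega$ is four-Lipschitz.
With this notation,
\[
\varphi(y)=\E\Psi(Y_{\sigma-}^y),
\qquad
\Psi(u,r):=\int_0^{\omega(r)}F(j,r)g(j-u)\dd j.
\]

\textit{Bounds on the terminal state.}
Let $A^\circ$ be defined from $S^\circ$ as $A$ is from $S$, and put
\[
\Theta_1:=1+2\beta+\sup_{1\le u\le v\le3}|S(v)-S(u)|,
\qquad
\Theta_2:=\sup_{0\le u\le v\le3}[A^\circ(u)-A^\circ(v)].
\]
On $\Omega$, integrating \eqref{eq:sde} from the last contact gives $1+I_t\le\Theta_1$.
By \eqref{eq:free}, $Q_t\le r+\Theta_2$ and $Q_{\sigma-}^y\le q+\Theta_2$.
Hence $|F(j,r)|\le\Theta\e^{\theta r}$ on $\Omega$, where $\Theta:=\Theta_1^p\e^{\theta\Theta_2}$.

The variable $\Theta_1$ has moments of all orders below $\alpha$.
The variable $1/x_2$ has all moments, since $\Pi((x_2,\infty))$ has a gamma law.
Let $S^\flat$ be $S$ with all jumps larger than one deleted.
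Deleting positive jumps can only increase $\Theta_2$, and deleting the jump at $\sigma$ adds at most $\e$ if $x_1\le1$.
Thus $\Theta_2\le C(1+\sup_{u\le3}|S^\flat(u)|)$.
This has all exponential moments, because $S^\flat$ is a L\'evy process with bounded jumps.
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E[\Theta\e^{\theta\Theta_2}/x_2]<\infty.
\end{equation}

\textit{Integration by parts.}
Translating $g$ gives $|\Psi(u',r)-\Psi(u,r)|\le2\alpha x_2^{-1}\Theta\e^{\theta r}|u'-u|$.
For $r<r'$,
\[
\Psi(u,r')-\Psi(u,r)=\int_{\omega(r)}^{\omega(r')}F(j,r')g(j-u)\dd j
+\int_r^{r'}\!\!\int_0^{\omega(r)}\partial_vF(j,v)g(j-u)\dd j\dd v.
\]
The first term has absolute value at most $4\alpha x_2^{-1}\Theta\e^{\theta r'}(r'-r)$.
For the second, let $\tau(j,v)$ be the time from the restart to the first contact.
Lemma~\ref{lem:derivative} gives
\[
\partial_vF(j,v)=-(1+\tau(j,v))\,\partial_jF(j,v)\qquad\text{almost everywhere on }\Omega.
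\]
On $\Omega$, the time $\tau(j,v)$ is at most three and is nondecreasing in $j$.
Therefore
\[
j\longmapsto(1+\tau(j,v))\,g(j-u)\,\1_{(0,\omega(r))}(j)
\]
has total variation at most $16\alpha/x_2$.
Integration by parts in $j$ bounds the inner integral by $16\alpha x_2^{-1}\Theta\e^{\theta r'}$.
These estimates, (F1), and \eqref{eq:holder} prove \eqref{eq:lipschitz}.

For the last assertion, note that $-\partial_jQ_t$ is the conditional probability that a tag started at $\mi$ equals $\mq$ at time $t$.
On $\Omega$ this is at least the probability $\e^{-3}$ of having no Poisson point in $[0,3]$.
Thus $\{j<\omega:Q_t\le r\}$ has length at most $\e^3r$, and the required probability is at most $\e^3r\,\E[\alpha/x_2]$.
\end{proof}

\subsection{Admissibility}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Assume \eqref{eq:criterion}.
We first let $1<p<\alpha$ and prove
\begin{equation}\label{eq:goal}
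\|\mu P_n\|_{p,\theta}\le C\e^{-\rho n},\qquad n=2,3,\dots,
\end{equation}
uniformly over $\mu$ with $\mu(E)=0$ and $\|\mu\|_{p,\theta}\le1$.
Lemma~\ref{lem:lyapunov} extends this to all times.
Taking $\mu$ proportional to $\delta_y-\pi$ then gives \eqref{eq:admissible}.

\textit{Decomposition at the last contact.}
Telescoping gives
\begin{equation}\label{eq:last}
P_n=P_1P_{n-1}^0+\sum_{k=1}^{n-1}P_kB_1P_{n-1-k}^0.
\end{equation}
Let $\rho'\le\lambda_1$ and $0<\rho'<-\Phi(\theta)$.
Propositions~\ref{prop:killed}, \ref{prop:weak}, and \ref{prop:smoothing} yield
\[
\|\mu P_n\|_{p,\theta}\le C\sum_{k=0}^{n-1}\e^{-\rho'k}\e^{-\lambda_0(n-k)}.
\]
If $\rho<\lambda_0$, take $\rho'=\rho$.
If $\rho=\lambda_0<\lambda_1$, take $\rho'>\rho$.
In both cases \eqref{eq:goal} follows.

\textit{Coinciding exponents: the leading term.}
It remains to treat $\rho=\lambda_0=\lambda_1$.
For $0<s\le2$ and $t\ge1$, put $\eta_{s,t}:=\e^{\rho(t+s)}\mu P_tB_s$.
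By Propositions~\ref{prop:weak} and \ref{prop:smoothing}, there are signed measures $\eta_s$ with
\begin{equation}\label{eq:eta}
\|\eta_s\|_{p,\theta}\le C,
\qquad
\|\eta_{s,t}-\eta_s\|_{p,\theta}\le C\e^{-\varepsilon t}.
\end{equation}
The last assertion of Proposition~\ref{prop:smoothing} gives $|\eta_1|(\{q\le r\})\le C(\e^{\rho t}r+\e^{-\varepsilon t})$ for all $t\ge1$.
Optimizing in $t$ gives a bound $Cr^c$.
Hence $\eta_1$ does not charge $\{q=0\}$, and H\"older's inequality with $p>1$ yields
\begin{equation}\label{eq:log}
\int h_0(y)\bigl(\e^{\theta q}+|\log q|\bigr)\,|\eta_1|(\dd y)\le C.
\end{equation}

Let $|f|\le W_{p,\theta}$, and put $\Sigma_n(q):=\sum_{k=0}^{n-2}\int f(j,q\e^{-k})\,\nu_0(\dd j)$.
Insert \eqref{eq:eta} and \eqref{eq:killed} into \eqref{eq:last}.
The errors are summable, so
\begin{equation}\label{eq:leading}
\bigl|\e^{\rho n}\mu P_nf-\eta_1(h_0\Sigma_n)\bigr|\le C.
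\end{equation}
For $f=1$, this bounds $(n-1)\nu_0(1)|\eta_1(h_0)|$ uniformly in $n$.
Therefore $\eta_1(h_0)=0$.

\textit{Coinciding exponents: cancellation.}
The identity $B_{s+s'}=B_sP_{s'}^0+P_sB_{s'}$ gives $\eta_{s+s'}=\eta_s\widehat P_{s'}+\eta_{s'}$.
Using both orders, we obtain
\[
\eta_1\widehat P_s+\eta_s=\eta_s\widehat P_1+\eta_1,\qquad0<s\le1.
\]
Let $\chi$ be a bounded measurable function with $\chi(q/\e)=\chi(q)$.
Since the queue decays deterministically before $\tau$, we have $\widehat P_s(h_0\chi)(y)=h_0(y)\chi(q\e^{-s})$.
Testing the last display with $h_0\chi$ cancels the terms containing $\eta_s$ and leaves
\[
\int h_0(y)\chi(q\e^{-s})\,\eta_1(\dd y)=\eta_1(h_0\chi).
\]
The average of $\chi(q\e^{-s})$ over $s\in(0,1]$ does not depend on $q>0$.
Since $\eta_1(h_0)=0$, it follows that $\eta_1(h_0\chi)=0$ for every such $\chi$.

Choose $\chi$ to agree with $\Sigma_n$ on $(\e^{-1},1]$.
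The sum defining $\Sigma_n(q)-\Sigma_n(q/\e)$ telescopes, so its absolute value is at most $C\e^{\theta q}$, uniformly in $n$.
Iterating this bound gives $|\Sigma_n(q)-\chi(q)|\le C(\e^{\theta q}+|\log q|)$.
By \eqref{eq:log},
\[
|\eta_1(h_0\Sigma_n)|=|\eta_1(h_0(\Sigma_n-\chi))|\le C.
\]
Together with \eqref{eq:leading}, this proves \eqref{eq:goal}.

\textit{Weights with $p\le1$.}
Take $V$ and $K$ from Lemma~\ref{lem:lyapunov} with $\delta=\rho$, and let $\sigma$ be the entrance time of $K$.
The case already proved, applied with a larger polynomial exponent, gives $\sup_{y\in K}\|P_t(y,\cdot)-\pi\|_{p,\theta}\le C\e^{-\rho t}$.
By the strong Markov property and \eqref{eq:supermartingale},
\begin{align*}
\|P_t(y,\cdot)-\pi\|_{p,\theta}
&\le C\E_y[V(Y_t);t<\sigma]+C\E_y[\e^{-\rho(t-\sigma)};\sigma\le t]\\
&\le C\e^{-\rho t}\E_y\bigl[\e^{\rho(t\wedge\sigma)}V(Y_{t\wedge\sigma})\bigr]
\le C\e^{-\rho t}V(y).\qedhere
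\end{align*}
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $1<p<\alpha$ and $\theta=\theta_*$.
Since $\lambda_1<\min\{1,\Lambda\}$, the upper bounds follow from the sufficiency just proved and Proposition~\ref{prop:weak}(i).

On $\{\tau>t\}$ the queue equals $q\e^{-t}$, a value that $\pi$ does not charge.
For $i>0$, Proposition~\ref{prop:killed} therefore gives
\[
\|P_t(y,\cdot)-\pi\|_{0,0}\ge\Pp_y(\tau>t)\sim h_0(y)\nu_0(1)\e^{-\lambda_0t}.
\]
Next let $\varphi(y):=\arctan(q-i)$, which is bounded and satisfies $0<\partial\varphi\le1$.
By Proposition~\ref{prop:weak}(ii), $\e^{\lambda_1t}(P_t\varphi(y)-\pi(\varphi))$ converges to a limit $\phi(y)$.
For $q<q'$, \eqref{eq:gradient} and \eqref{eq:tag} give
\[
\phi(i,q')-\phi(i,q)=\nu_1(\partial\varphi)\int_q^{q'}h_1((i,v),\mq)\dd v>0.
\]
For each $i$, the function $\phi(i,\cdot)$ thus has at most one zero.
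At all other states, both distances are eventually bounded below by a positive multiple of $\e^{-\lambda_1t}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Suppose that \eqref{eq:admissible} holds.
Theorem~\ref{thm:fixed} gives $\rho\le\min\{\lambda_0,\lambda_1\}$.

Fix $t$, start from $(i,0)$, and let $i\to\infty$.
By \eqref{eq:free}, $I_t/i\to\e^{-t}$ almost surely.
Testing \eqref{eq:admissible} with $W_{p,\theta}$ and using Fatou's lemma gives $\e^{-pt}\le C\e^{-\rho t}$.
As $t$ is arbitrary, $\rho\le p$.

Finally, suppose that $\rho\ge-\Phi(\theta)$.
The function $\varphi(y):=\e^{\theta(q-i)}$ satisfies $\varphi\le W_{p,\theta}$ and $\partial\varphi=\theta\varphi$.
By \eqref{eq:tilt}, \eqref{eq:gradient}, and \eqref{eq:admissible},
\[
\theta\int_0^1\tE_{(0,L+v)}\bigl[M_t\e^{\theta\int_0^tI_u\dd u}\bigr]\dd v
\le\e^{-\theta L-\Phi(\theta)t}\bigl[P_t\varphi(0,L+1)-P_t\varphi(0,L)\bigr]\le C
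\]
for all $L$ and $t$.
Take $t=sL$ and let $L\to\infty$.
Lemma~\ref{lem:tilt} and Fatou's lemma give $\theta\e^{k_\theta(s)}\le C$ for every allowed $s$.
This contradicts the unboundedness of $k_\theta$.
\end{proof}

\section{Dependence on spare capacity}\label{sec:capacity}

Multiplying the state by $\theta_*$ replaces $\Phi$ by $\Phi(\theta_*\,\cdot)$ and leaves $\cZ$, $\lambda_0$, and $\Lambda$ unchanged.
By the last assertion of Proposition~\ref{prop:lambda1}, it also leaves $\lambda_1$ unchanged.
The rescaled exponent is $\Lambda(u^\alpha-\alpha u)/(\alpha-1)$.
Thus $\lambda_0$ and $\lambda_1$ depend only on $(\alpha,\Lambda)$.
The lower bound on $\lambda_1$ comes from a Lyapunov function that depends on the tag.

\begin{lemma}[Explicit decay of the tag]\label{lem:explicit}
With $\lambda=\frac13\min\{1,\Lambda\}$, we have $\E_yM_t\le9\e^{\theta_*q/3}\e^{-\lambda t}$ for all $y$ and $t$.
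\end{lemma}

\begin{proof}
Rescale so that $\theta_*=1$.
Put $z:=\lambda-q/3\le1/3$ and $F_b(i,q):=\e^{q/3}(1-b+b\e^{-i})$.
Since $\gen\e^{-i}=(\Phi(1)+i+q)\e^{-i}\le(i-3z)\e^{-i}$, every constant $b\in[0,1]$ satisfies
\begin{equation}\label{eq:Fb}
\e^{-q/3}(\gen+\lambda)F_b\le b(i-2z)\e^{-i}+z(1-b).
\end{equation}
The inequality persists if $b$ is a nonincreasing function of $q$, because the additional term is $qb'(q)(1-\e^{-i})\le0$.
Define
\[
F^\mq:=F_{1/3},\qquad F^\mi:=F_{x/3},\qquad x:=\max\{1,2+2z\}\in[1,8/3].
\]
Both functions are at least $1/9$.
They agree on $\{i=0\}$, where $F^\mq_i+F^\mq_q=0$.

Using $i\e^{-i}\le1-\e^{-i}$ in \eqref{eq:Fb}, we find
\begin{equation}\label{eq:Fq}
(\gen+\lambda)F^\mq\le\tfrac13(1+2z)\e^{q/3}(1-\e^{-i})\le F^\mq-F^\mi.
\end{equation}
We claim that also $(\gen+\lambda)F^\mi\le F^\mi$.
If $z\le-1/2$, then $F^\mi=F^\mq$, and the first inequality in \eqref{eq:Fq} suffices.
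Otherwise $x=2+2z$, and \eqref{eq:Fb} gives
\[
\e^{-q/3}(\gen+\lambda-1)F^\mi
\le\frac x3(i+1-x)\e^{-i}-\frac{(4-x)(3-x)}6
\le\frac13\Bigl[x\e^{-x}-\frac{(4-x)(3-x)}2\Bigr].
\]
For $x\le5/2$, the bracket is at most $\e^{-1}-3/8<0$.
For $5/2\le x\le8/3$, it is at most $\frac52\e^{-5/2}-\frac29<0$.
This proves the claim.

While the tag is $\mi$, the regulator is constant and $Q$ decays exponentially.
The corner of $x$ as a function of $q$ therefore causes no difficulty in It\^o's formula.
The switch from $\mi$ to $\mq$ does not change $F^{\xi_t}(Y_t)$.
By \eqref{eq:Fq} and the claim, $\e^{\lambda t}F^{\xi_t}(Y_t)$, set to zero after killing, is a nonnegative local supermartingale.
Hence $\frac19\e^{\lambda t}\E_yM_t\le F^\mq(y)\le\e^{q/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Proposition~\ref{prop:lambda1} and Lemma~\ref{lem:explicit} give \eqref{eq:bounds}.
By (M3), $\lambda_1$ is nondecreasing in $\beta$.
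The integrand in \eqref{eq:lambda0} is strictly decreasing in $\beta$, and the integral changes sign from positive to negative at its root.
Hence $\lambda_0$ is strictly decreasing.
Thus $\lambda_1-\lambda_0$ is strictly increasing in $\Lambda$, and it remains to find its sign at $3/4$ and at $1/5$.

In \eqref{eq:calI}, we have $u_0=\alpha^{2/(\alpha-1)}\theta_*$, so
\[
-\Xi(u_0v)=\gamma\,\frac{v-v^\alpha}{\alpha-1},
\qquad
\gamma:=\alpha^{(\alpha+1)/(\alpha-1)}\Lambda.
\]
With $u=(\alpha-1)/(\alpha+1)$, we have $\log(\gamma/\Lambda)=2u^{-1}\operatorname{artanh}u$.
This increases from $2$ to $\log8$ on $1<\alpha<2$, so $7\Lambda<\gamma<8\Lambda$.

Let $\Lambda=3/4$.
Bound $1-\e^{-\Xi}$ by $\Xi$ for $v<1$ and by one for $v>1$.
This gives
\[
\mathcal I(1/4)\le4-\frac\gamma{\frac34(\alpha-\frac14)}<0.
\]
Therefore $\lambda_0<1/4\le\lambda_1$.

Let $\Lambda=1/5$, so that $1.4<\gamma<1.6$.
We have $-\Xi(u_0v)\le-\gamma v\log v$.
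Expanding the exponential on $(0,1)$ and using $v\log v\ge v-1$ on $(1,\infty)$ gives
\[
\mathcal I(1/5)\ge5-\frac1\gamma-\sum_{n\ge1}\frac{\gamma^n}{(n-1/5)^{n+1}}>5-0.8-3.1>0.
\]
Therefore $\lambda_0>1/5>\lambda_1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The rates in the ergodic theorem of Pang and You are limited by exactly four effects.
Two come from the growth of the weight, and two come from the pattern of boundary contacts.
Frequent contacts return an additional customer to the queue and prolong its influence.
Rare contacts leave the queue coordinate deterministic for a long time.
The competition between these last two effects explains why the total variation rate is not monotone in spare capacity, although the Wasserstein rate is.

Some questions remain open.
We have no closed form for $\lambda_1$, which is specified by \eqref{eq:lambda1} and bounded in \eqref{eq:bounds}.
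When the optimal exponent is $-\Phi(\theta)$, we show that an unbounded subexponential factor is needed, but we do not find its order.
Finally, the smoothing argument uses an input jump, so our theorems do not cover the Brownian JSQ diffusion.

\appendix

\section{Proof of the renewal criterion}\label{app:renewal}

We use Stone's decomposition with an exponential remainder (\cite{St}; \cite[Theorem VII.2.10]{As}).
Let $F$ be a probability law on $(0,\infty)$ with a nonzero absolutely continuous part, a finite exponential moment, and mean $m$.
Then $\sum_{n\ge0}F^{*n}=u(t)\dd t+U'$, where $u$ is bounded, $U'$ is a finite measure, and both $u(t)-1/m$ and $U'([t,\infty))$ decay exponentially.

\begin{proof}[Proof of Lemma~\ref{lem:renewal}]
\textit{Resolvent bounds.}
Stop the supermartingale in (a) at the entrance time $\sigma$ of $K$.
It shows that the probability of being alive at a time $t<\sigma$ is at most $\e^{-\delta t}V(x)$, and that $\E_x[\e^{\delta\sigma};\sigma<\infty]\le V(x)$.
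By (b), for $u<\min\{\delta,\lambda\}$,
\begin{equation}\label{eq:resolvent}
\mathcal R_u(x)\le V(x)\bigl[(\delta-u)^{-1}+C\mathcal R_u(o)\bigr].
\end{equation}
Condition (a) also gives $\e^{ut}\mathsf P_tV\le V+b\mathcal R_u$, which proves the first assertion.

Now assume the remaining hypotheses.
Divide \eqref{eq:resolvent} by $\mathcal R_u(o)$, use \eqref{eq:return}, and let $u\uparrow\lambda$.
This gives $h\le CV$.

\textit{Decay before the visit to $o$.}
Consider the semigroup $\mathsf G_tf(x):=\e^{\lambda t}\E_x[f(X_t);t<T_0]$.
By (c), $\mathsf G_t\1_K(x)\le C\e^{\lambda t}\Pp_x(t<T_0\le t+s)$.
Hence $\int_0^\infty\mathsf G_t\1_K\dd t\le Csh\le CV$.
Stopping (a) at $T_0$ gives
\[
\mathsf G_tV\le\e^{-(\delta-\lambda)t}V+b\int_0^t\e^{-(\delta-\lambda)(t-v)}\mathsf G_v\1_K\dd v.
\]
Thus both $\sup_t\mathsf G_tV$ and $\int_0^\infty\mathsf G_tV\dd t$ are at most $CV$.
It follows that $t\mathsf G_tV=\int_0^t\mathsf G_v\mathsf G_{t-v}V\dd v\le CV$.
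So $\mathsf G_tV\le V/2$ for large $t$, and iteration yields
\begin{equation}\label{eq:taboo}
\mathsf G_tV\le C\e^{-\varepsilon t}V.
\end{equation}

\textit{The renewal equation.}
For $r>0$ and $|f|\le V$, put
\[
F(\dd t):=\e^{\lambda t}\Pp_o(T_r\in\dd t),
\qquad
z_f(t):=\e^{\lambda t}\E_o[f(X_t);t<T_r].
\]
By \eqref{eq:taboo} and the Markov property at time $r$, $|z_f(t)|\le C\e^{-\varepsilon t}$.
Since $\Pp_o(t<T_r<\infty)\le\e^{-\lambda t}z_1(t)$, the measure $F$ has a finite exponential moment.
The strong Markov property gives
\[
\e^{\lambda t}\mathsf P_tf(o)=\sum_{n\ge0}(F^{*n}*z_f)(t).
\]
The mass of $F$ is at most one by \eqref{eq:return}.
If it were smaller than one, then $\int\e^{\eta t}F(\dd t)<1$ for small $\eta>0$.
This would give $\mathcal R_{\lambda+\eta}(o)<\infty$, contrary to the definition of $\lambda$.
Thus $F$ is a probability law.

Take $r=s$.
By (d) and Stone's decomposition, \eqref{eq:renewal} holds at $x=o$ with $\nu(f):=m^{-1}\int_0^\infty z_f(t)\dd t$.
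For general $x$,
\[
\e^{\lambda t}\mathsf P_tf(x)=\mathsf G_tf(x)
+\E_x\bigl[\e^{\lambda T_0}\,\e^{\lambda(t-T_0)}\mathsf P_{t-T_0}f(o);T_0\le t\bigr].
\]
By \eqref{eq:taboo}, $\E_x[\e^{(\lambda+\varepsilon)T_0};T_0<\infty]\le CV(x)$ after decreasing $\varepsilon$.
Substituting the estimate at $o$ proves \eqref{eq:renewal}.
\end{proof}

\section{Large queues under exponential tilting}\label{app:tilt}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Write $\Phi'$ and $\Phi''$ for the derivatives at $\theta$.
Limits and orders of random variables are understood in $\tP$-probability.
Under $\tP$, $N_t:=S(t)+(\beta+\Phi')t$ is a centered L\'evy process with variance $\Phi''t$.
Equations \eqref{eq:sde} and \eqref{eq:difference} become
\begin{equation}\label{eq:tilted}
\dd I_t=\dd N_t-(I_t+Q_t+\Phi')\dd t+\dd U_t,
\qquad
Q_t=q_L+\Phi't-N_t+I_t+\int_0^tI_u\dd u.
\end{equation}
Fix $0<c<\min\{1,1+s\Phi'\}$ and let $\sigma:=sL\wedge\inf\{t:Q_t+\Phi'\le cL\}$.
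Since $\sup_{t\le sL}|N_t|=O(\sqrt L)$ and $I\ge0$, we have $\tP(\sigma=sL)\to1$.

\textit{Excursion heights and lengths.}
Integrating \eqref{eq:tilted} from the last contact gives
\begin{equation}\label{eq:age}
0\le I_t\le N_t-N_{t-a_t}-cLa_t,\qquad t\le\sigma.
\end{equation}
Hence $\sup_{t\le\sigma}a_t\to0$.
With probability tending to one, $\sup_{t\le sL}I_t$ is then at most twice the largest oscillation of $N$ over the intervals $[n,n+1]$ with integer $0\le n\le sL$.
These oscillations are identically distributed and square-integrable, so their maximum is $o(\sqrt L)$.
This is the first limit.

By \eqref{eq:age}, time reversal, and Doob's inequality for the reverse martingale $N_v/v$,
\[
\tP(a_t>r,\ t\le\sigma)\le\tP\Bigl(\sup_{v\ge r}N_v/v\ge cL\Bigr)\le\frac{\Phi''}{rc^2L^2}.
\]
Integrating the minimum of this bound and one over $0<r<1$ gives $\tE\int_0^\sigma(a_t\wedge1)\dd t=O(L^{-1}\log L)$.
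By \eqref{eq:M}, $M_{sL}\to1$.

\textit{Accumulated idleness.}
Since $I_t\dd U_t=0$, It\^o's formula gives
\begin{equation}\label{eq:square}
I_t^2+2\int_0^tI_u(I_u+Q_u+\Phi')\dd u=[N]_t+2\int_0^tI_{u-}\dd N_u.
\end{equation}
Stopping at $\sigma$, localizing, and taking expectations yields $2\tE\int_0^\sigma(I_u^2+cLI_u)\dd u\le\Phi''sL$.
Thus $\int_0^{sL}I_u\dd u=O(1)$, and the stochastic integral in \eqref{eq:square} is $O(\sqrt L)$ uniformly on $[0,sL]$.
By \eqref{eq:tilted}, $Q_{vL}/L\to1+v\Phi'$ uniformly for $v\le s$.

Divide \eqref{eq:square} by $L$ and use $[N]_{vL}/L\to\Phi''v$.
We obtain
\[
\int_0^v(1+u\Phi')\,LI_{uL}\dd u\to\frac{\Phi''v}2,\qquad0\le v\le s.
\]
The random measures $(1+u\Phi')LI_{uL}\dd u$ on $[0,s]$ therefore converge weakly, in probability, to $\frac12\Phi''\dd u$.
Integrating the continuous function $\theta/(1+u\Phi')$ gives the last limit.
\end{proof}

\end{document}
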